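\documentclass[leqno,11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\agot}{\mathfrak{a}}
\newcommand{\bgot}{\mathfrak{b}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\ngot}{\mathfrak{n}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\ugot}{\mathfrak{u}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\qg}{\mathrm{q}_\gamma}
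\newcommand{\rp}{\mathrm{RP}}
\newcommand{\infrp}{\text{\rm inf-RP}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Moment polytopes and real Ressayre pairs: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be the real locus of a K\"ahler Hamiltonian manifold with proper moment map. Paradan proved that the moment polytope of $Z$ is cut out by the regular real Ressayre pairs of any connected component of $Z$. We give a short proof of this theorem. It uses no Kirwan--Ness stratification, no convexity theorem and no cross-section theorem. The convexity of the polytope and the K\"ahler case of the O'Shea--Sjamaar theorem are obtained on the way.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $U$ be a compact connected Lie group, and let $\sigma$ be an anti-holomorphic involution of the group $U_\C$ that preserves $U$. Write $G$ and $K$ for the identity components of $(U_\C)^\sigma$ and $U^\sigma$. Then $G$ is a real reductive group, with Cartan decomposition $\ggot=\kgot\oplus\pgot$, where $\pgot=i\ugot^{-\sigma}$.

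A {\em proper K\"ahler Hamiltonian $U$-manifold} is a connected K\"ahler manifold $(M,\Omega,\J)$ with a holomorphic action of $U_\C$, such that $U$ preserves $\Omega$, together with a proper equivariant map $\Phi_\ugot:M\to\ugot^*$ satisfying
\begin{equation}\label{eq:moment}
d_m\langle\Phi_\ugot,X\rangle=\Omega(X\cdot m,-),\qquad X\in\ugot .
\end{equation}
Here $X\cdot m=\frac{d}{dt}\vert_{t=0}\,e^{tX}m$. A {\em real structure} is an anti-holomorphic involution $\tau$ of $M$ such that
$$
\tau^*\Omega=-\Omega,\qquad \tau(gm)=\sigma(g)\tau(m),\qquad \Phi_\ugot\circ\tau=-\sigma\circ\Phi_\ugot .
$$
We assume that the real part $Z=M^\tau$ is not empty. It is a closed $G$-stable Lagrangian submanifold, and it carries the map $\Phi_\pgot:Z\to\pgot^*$ given by $\langle\Phi_\pgot,\beta\rangle=\langle\Phi_\ugot,i\beta\rangle$.

Fix a maximal abelian subspace $\agot\subset\pgot$ and a closed Weyl chamber $\agot^*_+$. The moment polytope of $Z$ is $\Delta_\pgot(Z)=\Phi_\pgot(Z)\cap\agot^*_+$. O'Shea and Sjamaar \cite{OSS} identified it with the anti-invariant part of the Kirwan polytope of $M$. Paradan \cite{P1} described it by inequalities attached to {\em real Ressayre pairs}, extending results of Ressayre \cite{Re} in the algebraic case and of his own \cite{P0} in the K\"ahler case. Our aim is to give a simpler proof of Paradan's theorem, which is stated below as Theorem \ref{th:main}.

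\medskip

The proof in \cite{P1} rests on the convergence of the gradient flow of $\|\Phi_\ugot\|^2$ \cite{Le}, on the Kirwan--Ness stratification for proper moment maps \cite{Ki1,Ne,HSS}, on the non-abelian convexity theorem \cite{Ki2,Sj}, and on the local convexity theorem \cite{Sj,OSS}. From these it derives a real stratification and a real principal cross-section theorem, and then it constructs three families of regular pairs. The stratification remains the main tool in the recent monograph \cite[Chapter 3]{P2}, and in the related works \cite{Wi,PR}.

None of these results is used here. Beyond textbook facts on reductive groups and their flag manifolds, we need only calculus. Three short arguments do the work.
\begin{itemize}
\item We minimize the norm of the moment map on an orbit closure, and examine the minimum in one linear chart. This shows that almost every $G$-orbit in $Z$ comes arbitrarily close to the minimum of the norm on all of $M$ (Theorem \ref{th:generic}).
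\item A single inequality (Lemma \ref{lem:key}) then gives both the validity of the inequalities and the injectivity required of a Ressayre pair.
\item Regular pairs are found at the point where a generic segment leaves the polytope, by counting the rank of $d\Phi_\pgot$ (\S\ref{sec:regular}). We never need to know that the polytope is locally polyhedral.
\end{itemize}

Several ingredients come from earlier work, although we prove them here. The sets $S_x$ of \S\ref{sec:critical}, the Hessian computations, the use of even codimension, and the idea of proving injectivity near the minimum set go back to Kirwan \cite{Ki1} and Ness \cite{Ne}. Heinzner, Schwarz and St\"otzel \cite{HSS} carried out these computations for real groups, and worked with orbit closures in place of the flow; their proofs use slice and quotient theorems, which we avoid. The statement of Theorem \ref{th:generic} is a known consequence of the stratification \cite{P1,Wi}. Following \cite{P0,P1}, we obtain pairs from nearest points by the shifting trick, we perturb them off the walls, and we deduce the inequalities from the density of semistable points. For representations, Vergne and Walter \cite{VW} obtained infinitesimal pairs from a Hessian. Moment images of Borel orbit closures, the complex analogue of Proposition \ref{prop:dense}, are studied in \cite{GSj}. The affine spaces of Lemma \ref{lem:countable} are classical \cite{At,GS,HSc}.

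\section{Statement of the main result}

Fix a connected component $\Zcal$ of $Z$, and put $\Delta=\Delta_\pgot(\Zcal)=\Phi_\pgot(\Zcal)\cap\agot^*_+$. This set is closed and not empty.

\subsection{Notation}

Choose a scalar product $\langle-,-\rangle$ on $i\ugot$ that is invariant under $U$ and $\sigma$. We use it to identify $\pgot^*,\agot^*,\agot^*_+$ with $\pgot,\agot,\agot_+$. Define $\Phi:M\to i\ugot$ by $\langle\Phi,\beta\rangle=\langle\Phi_\ugot,i\beta\rangle$. Then $\Phi\circ\tau=\sigma\circ\Phi$, so on $Z$ the map $\Phi$ takes values in $\pgot$ and equals $\Phi_\pgot$.

Let $\Sigma^+\subset\agot$ be the set of positive restricted roots, so that $\agot_+$ is defined by $\langle\alpha,\xi\rangle\geq0$ for $\alpha\in\Sigma^+$. Let $\ngot=\sum_{\alpha\in\Sigma^+}\ggot_\alpha$, and let $Q=Z_K(\agot)\exp(\agot)\exp(\ngot)$ be the corresponding minimal parabolic subgroup. For $\gamma\in\agot$, the parabolic subgroup $P_\gamma$ consists of the $g\in G$ such that $e^{t\gamma}ge^{-t\gamma}$ converges as $t\to+\infty$. Its identity component is written $P^0_\gamma$. The standard facts (L1)--(L4) that we use about these groups are listed in the Appendix.

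Let $T\subset U$ be a $\sigma$-stable maximal torus whose Lie algebra $\tgot$ contains $i\agot$. A vector $\gamma$ is {\em rational} if $i\gamma$ lies in the $\mathbb{Q}$-span of $\frac{1}{2\pi}\ker(\exp:\tgot\to T)$. For a point $x$, put $\pgot_x=\{\beta\in\pgot:\beta\cdot x=0\}$ and $\agot_x=\agot\cap\pgot_x$. For $\mathcal{X}\subset\Zcal$, put $\dim_\pgot(\mathcal{X})=\min_{x\in\mathcal{X}}\dim\pgot_x$.

\subsection{Real Ressayre pairs}

Let $\gamma\in\agot$, and let $\Zcal^\gamma$ be the zero set of the vector field $z\mapsto\gamma\cdot z$. For $x\in\Zcal^\gamma$, the action of $e^{t\gamma}$ on $\T_x\Zcal$ is generated by a symmetric operator $\Lcal(\gamma)$. Superscripts such as $\gamma>0$ or $\gamma\leq0$ denote the corresponding sums of eigenspaces, for $\Lcal(\gamma)$ or for $\mathrm{ad}(\gamma)$. The map $X\mapsto X\cdot x$ intertwines these two operators, so it restricts to a map
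$$
\rho^\gamma_x:\ngot^{\gamma>0}\longrightarrow(\T_x\Zcal)^{\gamma>0}.
$$

Let $\Ccal$ be a finite union of components of $\Zcal^\gamma$ on which the locally constant function $\langle\Phi,\gamma\rangle$ takes a single value, written $\langle\Phi(\Ccal),\gamma\rangle$. The set
$$
\Ccal^-=\{z\in\Zcal:\ \lim_{t\to+\infty}e^{t\gamma}z\in\Ccal\}
$$
is a $P_\gamma^0$-stable submanifold (Lemma \ref{lem:BB}). When it is $P_\gamma$-stable, we can form the map
$$
\qg:Q\times_{Q\cap P_\gamma}\Ccal^-\longrightarrow\Zcal,\qquad [q,y]\longmapsto qy .
$$

\begin{definition}[\cite{P1}]
Let $(\gamma,\Ccal)$ be as above, with $\gamma\neq0$.
\begin{itemize}
\item It is an {\bf infinitesimal real Ressayre pair} if $\Ccal$ is connected and $\rho_x^\gamma$ is bijective for some $x\in\Ccal$.
\item It is a {\bf real Ressayre pair} if the image of $\qg$ contains a dense open subset of $\Zcal$, and $\qg$ restricts to a diffeomorphism $Q\times_{Q\cap P_\gamma}\Ucal\to Q\,\Ucal$ for some dense open $(Q\cap P_\gamma)$-stable subset $\Ucal\subset\Ccal^-$ that meets $\Ccal$.
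\end{itemize}
A pair of either kind is {\bf regular} if $\gamma$ is rational and $\dim_\pgot(\Ccal)-\dim_\pgot(\Zcal)\in\{0,1\}$.
\end{definition}

\subsection{Main result}

\begin{theorem}[Paradan \cite{P1}]\label{th:main}
Let $\xi\in\agot_+$. The four conditions below are equivalent.
\begin{enumerate}
\item $\xi\in\Delta_\pgot(Z)$.
\item $\xi\in\Delta_\pgot(\Zcal)$.
\item $\langle\xi,\gamma\rangle\geq\langle\Phi(\Ccal),\gamma\rangle$ for all regular infinitesimal real Ressayre pairs $(\gamma,\Ccal)$ of $\Zcal$.
\item $\langle\xi,\gamma\rangle\geq\langle\Phi(\Ccal),\gamma\rangle$ for all regular real Ressayre pairs $(\gamma,\Ccal)$ of $\Zcal$.
\end{enumerate}
They remain equivalent if the word ``regular'' is deleted.
\end{theorem}

\section{Generic orbits: complex and real settings}\label{sec:generic}

In this section $\hN$ is any proper K\"ahler Hamiltonian $U$-manifold with a real structure, and $\mu:\hN\to i\ugot$ is defined in the same way as $\Phi$. We treat two settings at once.
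\begin{itemize}
\item In the {\em real setting}, $N$ is a connected component of the real part of $\hN$.
\item In the {\em complex setting}, $N=\hN$, and $G,K,\pgot,\agot$ stand for $U_\C,U,i\ugot,i\tgot$.
\end{itemize}
All dimensions are real. In both settings $\mu:N\to\pgot$ is proper and $K$-equivariant. Write $\mu^\beta=\langle\mu,\beta\rangle$, and let $(-,-)=\Omega(-,\J-)$ be the Riemannian metric. Equation (\ref{eq:moment}) gives
\begin{equation}\label{eq:gradient}
d_x\mu^\beta(v)=-(\beta\cdot x,v),\qquad \beta\in\pgot,\ v\in\T_xN .
\end{equation}
Thus $d_x\mu$ has kernel $(\pgot\cdot x)^\perp$ and image $\pgot_x^\perp$, and $t\mapsto\mu^\beta(e^{t\beta}x)$ is non-increasing. If $\beta\cdot x=0$, the Hessian of $\mu^\beta$ at $x$ is $v\mapsto-(\Lcal(\beta)v,v)$.

Every $x\in N$ is the centre of a real analytic chart with values in $V=\T_xN$, tangent to the identity, in which each $\beta\in\agot_x$ generates the linear vector field $\Lcal(\beta)$ (Lemma \ref{lem:chart}). We use it to identify points near $x$ with small vectors of $V$.

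\subsection{Bia\l ynicki-Birula submanifolds}

\begin{lemma}\label{lem:escape}
Let $\gamma\in\agot_x$, and let $\nu\subset V^{\gamma>0}$ be an $\Lcal(\gamma)$-stable subspace. Let $Y\subset N$ be a closed $e^{\R\gamma}$-stable set that contains no small non-zero vector of $\nu$. Then every small vector of $Y\cap(V^{\gamma\leq0}\oplus\nu)$ lies in $V^{\gamma\leq0}$.
\end{lemma}

\begin{proof}
Write vectors as $u+v$, with $u\in V^{\gamma\leq0}$ and $v\in\nu$. Fix a small $\epsilon>0$. The sphere of radius $\epsilon$ in $\nu$ is compact and misses $Y$. So there is $\delta\in(0,\epsilon)$ such that $Y$ misses the set $\{\|u\|\leq\delta,\ \|v\|=\epsilon\}$. The linear flow of $\gamma$ does not increase $\|u\|$, and it expands $v$ exponentially. Hence it carries into this set every point with $\|u\|\leq\delta$ and $0<\|v\|\leq\epsilon$. No such point can lie in $Y$.
\end{proof}

\begin{lemma}\label{lem:BB}
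Let $\gamma\in\agot$, and let $C$ be a union of components of $N^\gamma$ on which $\mu^\gamma=c$. Put $C^-=\{y\in N:\lim_{t\to+\infty}e^{t\gamma}y\in C\}$.
\begin{enumerate}
\item $C^-$ is $P^0_\gamma$-stable, and $\mu^\gamma\geq c$ on $C^-$.
\item $C^-$ is an embedded real analytic submanifold, equal to $V^{\gamma\leq0}$ near each $x\in C$. Each of its components contains a component of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in P^0_\gamma$, the limit of $e^{t\gamma}pe^{-t\gamma}$ lies in the identity component of the centralizer of $\gamma$, which preserves $C$. So $p$ preserves $C^-$. The inequality holds because $\mu^\gamma$ does not increase along the flow.

Near $x\in C$ we clearly have $V^{\gamma\leq0}\subset C^-$. The Hessian of $\mu^\gamma$ is negative definite on $V^{\gamma>0}$, so Lemma \ref{lem:escape} applies to $Y=\overline{C^-}$ and $\nu=V^{\gamma>0}$. It gives the opposite inclusion. The remaining assertions follow, because the flow preserves $C^-$ and brings each of its points into such a neighbourhood.
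\end{proof}

\subsection{Critical points}\label{sec:critical}

For $x\in N$, consider the affine space
$$
E_x=\{\zeta\in\agot:\ \langle\zeta,\beta\rangle=\mu^\beta(x)\ \text{ for all }\beta\in\agot_x\}.
$$
Its dimension is $\dim\agot-\dim\agot_x$. It contains $\mu(x)$ whenever $\mu(x)\in\agot$.

\begin{lemma}\label{lem:countable}
Each $\agot_x$ is spanned by rational vectors, and there are only countably many distinct spaces $E_x$.
\end{lemma}

\begin{proof}
The space $i\agot_x$ is the Lie algebra of the closed subgroup of $T$ defined by $tx=x$ and, in the real setting, by $\sigma(t)=t^{-1}$. This proves the first claim, and shows that only countably many subspaces $\bgot=\agot_x$ occur. The common zero set of the vector fields of $\bgot$ is a submanifold, so it has countably many components. On each of them the functions $\mu^\beta$, $\beta\in\bgot$, are constant by (\ref{eq:gradient}).
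\end{proof}

Call $x\in N$ {\em critical} if $\gamma:=\mu(x)$ belongs to $\agot_x$. In that case let $C$ be the component of $N^\gamma$ through $x$, and put
$$
S_x=G\,C^-,\qquad \nu_x=V^{\gamma>0}\cap(\ggot^{\gamma>0}\cdot x)^\perp .
$$
Since $\gamma$ is the point of $E_x$ closest to $0$, only countably many pairs $(\gamma,C)$ arise. So there are only countably many sets $S_x$. We do not need them to be disjoint or smooth.

\begin{proposition}\label{prop:critical}
Let $x$ be critical, and let $\gamma=\mu(x)$.
\begin{enumerate}
\item $\|\mu\|\geq\|\gamma\|$ on $S_x$.
\item The map $X\mapsto X\cdot x$ is injective on $\ggot^{\gamma>0}$.
\item $S_x$ is a smooth image of a manifold of dimension $\dim N-\dim\nu_x$. If $\nu_x=0$, then $S_x$ is a neighbourhood of $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (L1) and Lemma \ref{lem:BB}, we have $S_x=KC^-$ and $\mu^\gamma\geq\|\gamma\|^2$ on $C^-$. This gives the first point.

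Let $X\in\ggot^{\gamma>0}$ satisfy $X\cdot x=0$. Let $\theta$ be the Cartan involution, and put $\kappa=X+\theta X\in\kgot$. Since $\theta X\in\ggot^{\gamma<0}$, the vector $\kappa\cdot x$ lies in $V^{\gamma<0}$, where the Hessian of $\mu^\gamma$ is positive. Therefore
$$
0\leq\frac{d^2}{ds^2}\Big\vert_{s=0}\mu^\gamma(e^{s\kappa}x)=\langle[\kappa,[\kappa,\gamma]],\gamma\rangle=-\|[\kappa,\gamma]\|^2 .
$$
So $\kappa\in\ggot^{\gamma=0}$, which forces $X=0$.

The set $S_x$ is the image of $G\times_{P^0_\gamma}C^-$. This manifold has dimension $\dim\ggot^{\gamma>0}+\dim V^{\gamma\leq0}$, which equals $\dim N-\dim\nu_x$ by the second point. Finally, the map
\begin{equation}\label{eq:local}
(X,w)\longmapsto e^Xw,\qquad X\in\ggot^{\gamma>0},\quad w\in V^{\gamma\leq0}\oplus\nu_x\ \text{ small},
\end{equation}
is a local diffeomorphism at $(0,0)$. If $\nu_x=0$, it takes values in $S_x$.
\end{proof}

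The next statement takes the place of the stratification theorem.

\begin{proposition}\label{prop:minimum}
Let $Y\subset N$ be closed and $G$-stable. Let $x\in Y$ minimize $\|\mu\|$ on $Y$, with $\mu(x)\in\agot$. Then $x$ is critical, and all points of $Y$ near $x$ belong to $S_x$. If $Y=N$, then $\nu_x=0$.
\end{proposition}

\begin{proof}
Put $\gamma=\mu(x)$. The derivative of $\|\mu(e^{t\gamma}x)\|^2$ at $t=0$ is $-2\|\gamma\cdot x\|^2$. It must vanish, so $x$ is critical.

The space $\nu_x$ is $\Lcal(\gamma)$-stable. It is orthogonal to all of $\ggot\cdot x$, because $\ggot^{\gamma\leq0}\cdot x\subset V^{\gamma\leq0}$. Hence $d_x\mu$ vanishes on $\nu_x$, and for small $v\in\nu_x$ we get
\begin{align*}
\|\mu(v)\|^2-\|\gamma\|^2&=2\big(\mu^\gamma(v)-\mu^\gamma(x)\big)+\|\mu(v)-\gamma\|^2\\
&=-(\Lcal(\gamma)v,v)+O(\|v\|^3).
\end{align*}
This is negative for small $v\neq0$, so $Y$ contains no such $v$. In particular, $\nu_x=0$ if $Y=N$.

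A point of $Y$ near $x$ can be written $e^Xw$ as in (\ref{eq:local}), and then $w\in Y$. Lemma \ref{lem:escape} gives $w\in V^{\gamma\leq0}$. So $w\in C^-$ and $e^Xw\in S_x$.
\end{proof}

\subsection{The infimum of $\|\mu\|$ on a generic orbit}

\begin{theorem}\label{th:generic}
In both settings, almost every $y\in N$ satisfies
$$
\inf_{g\in G}\|\mu(gy)\|=\min_{\hN}\|\mu\| .
$$
\end{theorem}

\begin{proof}
Write $\ell(y)$ for the left side and $\ell_0$ for the right side. The function $\ell$ is upper semicontinuous, and $\ell_0\leq\ell\leq\|\mu\|$. Let $\Theta\subset N$ be the union of the sets $S_x$, over all critical $x$ with $\nu_x\neq0$. This is a countable union, so it has measure zero by Proposition \ref{prop:critical}.

Let $y\notin\Theta$. By properness there is $x\in\overline{Gy}$ with $\|\mu(x)\|=\ell(y)$. Moving $x$ by $K$, we may assume that $\mu(x)\in\agot$. By Proposition \ref{prop:minimum}, $x$ is critical and $Gy$ meets $S_x$. So $y\in S_x$, and since $y\notin\Theta$ we conclude that
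\begin{equation}\label{eq:good}
\|\mu(x)\|=\ell(y)\qquad\text{and}\qquad\nu_x=0 .
\end{equation}
The interior of $S_x$ is $G$-stable and contains $x$, so it contains $y$. By Proposition \ref{prop:critical}, $\ell\geq\ell(y)$ on $S_x$. Thus $\ell$ has a local minimum at every point of $N\setminus\Theta$.

{\em Complex setting.} Every $\nu_x$ is a complex subspace, so $\nu_x\neq0$ implies $\dim\nu_x\geq2$. Hence $N\setminus\Theta$ is connected (Lemma \ref{lem:thin}). Its intersection with any set $\{\ell\geq c\}$ is relatively closed by semicontinuity, and relatively open by the local minimum property. So $\ell$ is constant on $N\setminus\Theta$. This set is dense and $\ell_0\leq\ell\leq\|\mu\|$, so the constant is $\ell_0$.

{\em Real setting.} Take $y\notin\Theta$ and $x$ as in (\ref{eq:good}), and put $\gamma=\mu(x)$. The point $x$ is also critical in $\hN$. Complexifying the equality $\ggot^{\gamma>0}\cdot x=(\T_xN)^{\gamma>0}$ gives $(\ugot_\C)^{\gamma>0}\cdot x=(\T_x\hN)^{\gamma>0}$. By Proposition \ref{prop:critical} in the complex setting, $\|\mu\|\geq\|\gamma\|$ on a $U_\C$-stable neighbourhood of $x$ in $\hN$. The complex case of the theorem then gives $\ell_0\geq\|\gamma\|=\ell(y)$.
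\end{proof}

\section{Geometric properties}

From now on $G,K,\pgot,\agot$ have their original meaning.

\subsection{The shifting trick}

Let $\xi\in\agot_+$, and let $o$ denote the point $-\xi$ of the orbit $U(-\xi)\subset i\ugot$. This orbit is a flag manifold of $U_\C$, in which the stabilizer of $o$ is the parabolic subgroup with Lie algebra $(\ugot_\C)^{\xi\geq0}$. With its standard K\"ahler form it is a Hamiltonian $U$-manifold, whose map $\Phi$ is the inclusion, and $\sigma$ is a real structure on it. The real part has tangent space $[\ugot,\xi]\cap\pgot=[\kgot,\xi]$ at $o$, so $Ko$ is one of its components. The stabilizer of $o$ in $G$ is $P_{-\xi}$, which contains $Q$.

We apply \S\ref{sec:generic} to
$$
\hN_\xi=M\times Uo,\qquad N_\xi=\Zcal\times Ko,\qquad \mu(m,\zeta)=\Phi(m)+\zeta .
$$
Since $Q$ fixes $o$, we have
\begin{equation}\label{eq:shift}
\mu(q(z,o))=\Phi(qz)-\xi,\qquad q\in Q,\ z\in\Zcal .
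\end{equation}

\begin{proposition}\label{prop:dense}
Let $\xi\in\Phi(M)\cap\agot_+$. Then $\overline{Qz}$ meets $\Phi^{-1}(\xi)$ for all $z$ in a dense subset of $\Zcal$. Consequently
$$
\Delta_\pgot(\Zcal)=\Delta_\pgot(Z)=\Phi(M)\cap\agot_+ .
$$
\end{proposition}

\begin{proof}
The minimum of $\|\mu\|$ on $\hN_\xi$ is $0$. Let $O\subset\Zcal$ be open and not empty. Then $K(O\times\{o\})$ is open in $N_\xi$. By Theorem \ref{th:generic}, there is $z\in O$ such that $\|\mu\|$ has infimum $0$ on $G(z,o)$. Since $G=KQ$, equation (\ref{eq:shift}) gives $\inf_{q\in Q}\|\Phi(qz)-\xi\|=0$. The first claim follows by properness. It implies $\Phi(M)\cap\agot_+\subset\Delta_\pgot(\Zcal)$, and the inclusions $\Delta_\pgot(\Zcal)\subset\Delta_\pgot(Z)\subset\Phi(M)\cap\agot_+$ are clear.
\end{proof}

These equalities are the O'Shea--Sjamaar theorem for K\"ahler manifolds, in the refined form of \cite{P1}.

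\begin{lemma}\label{lem:key}
Let $\gamma\in\agot$, and let $\Ccal$ be a union of components of $\Zcal^\gamma$ on which $\langle\Phi,\gamma\rangle$ is constant. Let $\xi\in\agot_+$, $y\in\Ccal^-$ and $q\in Q$. Write $q=kp$ with $k\in K$ and $p\in P^0_\gamma$. Then
$$
\langle\Phi(qy)-\xi,\,k\gamma\rangle\ \geq\ \langle\Phi(\Ccal),\gamma\rangle-\langle\xi,\gamma\rangle .
$$
\end{lemma}

\begin{proof}
Let $C$ be the union of the components of $N_\xi^\gamma$ that meet $\Ccal\times\{o\}$. The right side is the value of $\mu^\gamma$ on $C$. By (\ref{eq:shift}) and $K$-equivariance, the left side is $\mu^\gamma(p(y,o))$. Since $(y,o)\in C^-$, the first point of Lemma \ref{lem:BB} applies.
\end{proof}

\subsection{Construction of real Ressayre pairs}

\begin{theorem}\label{th:construction}
Let $\xi\in\agot_+\setminus\Delta$, and let $\xi'$ be a point of $\Delta$ nearest to $\xi$. Put $\gamma=\xi'-\xi$ and $F=\Zcal\cap\Phi^{-1}(\xi')$.
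\begin{enumerate}
\item For every $x\in F$, we have $\gamma\cdot x=0$, and $\rho^\gamma_x$ is bijective.
\item Let $\Ccal$ be the union of the components of $\Zcal^\gamma$ that meet $F$. Then $(\gamma,\Ccal)$ is a real Ressayre pair, and $\langle\Phi(\Ccal),\gamma\rangle=\langle\xi',\gamma\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
The values of $\mu$ on $N_\xi$ have the form $k\eta-k'\xi$, with $k,k'\in K$ and $\eta\in\Delta$. By (L4), their norms are at least $\|\gamma\|$. For $x\in F$ we have $\mu(x,o)=\gamma$, so $(x,o)$ minimizes $\|\mu\|$ on $N_\xi$. Propositions \ref{prop:minimum} and \ref{prop:critical} show that $\gamma\cdot x=0$, and that the map
$$
\ggot^{\gamma>0}\longrightarrow(\T_x\Zcal)^{\gamma>0}\oplus(\T_oKo)^{\gamma>0},\qquad X\longmapsto(X\cdot x,X\cdot o),
$$
is bijective. The preimage of the first summand is $\ggot^{\gamma>0}\cap\ggot^{\xi\geq0}$, which contains $\ngot^{\gamma>0}$. A root that occurs in this space is positive on $\xi'=\xi+\gamma$, so it belongs to $\Sigma^+$. The preimage is therefore equal to $\ngot^{\gamma>0}$. This proves the first point.

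The set $F$ is compact and stable under $Z_K(\agot)$. So $\Ccal$ has finitely many components, and $\Ccal^-$ is $P_\gamma$-stable by (L1). Clearly $\langle\Phi,\gamma\rangle=\langle\xi',\gamma\rangle$ on $\Ccal$. By (L3), we may regard $\qg$ as the real analytic map
$$
\qg:\ngot^{\gamma>0}\times\Ccal^-\longrightarrow\Zcal,\qquad(X,y)\longmapsto e^Xy .
$$
By the first point and Lemma \ref{lem:BB}, it is a local diffeomorphism at every point of $\{0\}\times F$.

{\em Injectivity.} Suppose that $e^{X_j}y_j\to x\in F$. Write $e^{X_j}=k_jp_j$ with $k_j\in K$ and $p_j\in P^0_\gamma$. Lemma \ref{lem:key} gives
$$
\langle\Phi(e^{X_j}y_j)-\xi,\,k_j\gamma\rangle\geq\|\gamma\|^2 .
$$
The first vector tends to $\gamma$, and the second has norm $\|\gamma\|$. Hence $k_j\gamma\to\gamma$. By (L2) this means that $X_j\to0$, and then $y_j\to x$.

It follows that each $x\in F$ has an open neighbourhood $W_x$ in $\Zcal$ such that $\qg$ maps the {\em whole} preimage of $W_x$ diffeomorphically onto $W_x$. Since $\qg$ is $Q$-equivariant, the same holds for the open set $W=\bigcup_{x\in F}QW_x$. The preimage of $W$ is $Q\times_{Q\cap P_\gamma}\Ucal$, where $\Ucal=\Ccal^-\cap W$. The set $\Ucal$ is open in $\Ccal^-$, is stable under $Q\cap P_\gamma$, and contains $F$.

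{\em Density.} If $\overline{Qz}$ meets $F$, then $z\in W$. So $W$ is dense in $\Zcal$, by Proposition \ref{prop:dense} applied to $\xi'$. Every component of $\ngot^{\gamma>0}\times\Ccal^-$ meets $\{0\}\times F$. The analytic map $\qg$ is therefore a local diffeomorphism on a dense open set. Hence $\qg^{-1}(W)=\ngot^{\gamma>0}\times\Ucal$ is dense, and $\Ucal$ is dense in $\Ccal^-$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Conditions 1 and 2 are equivalent by Proposition \ref{prop:dense}.

Let $\Delta_\rp$ and $\Delta_\infrp$ be the convex subsets of $\agot_+$ cut out by the inequalities of all real Ressayre pairs and of all infinitesimal real Ressayre pairs, respectively. Let $\Delta_\rp^\reg\supset\Delta_\rp$ and $\Delta_\infrp^\reg\supset\Delta_\infrp$ be the sets cut out by the regular pairs alone. The three inclusions below show that these four sets are equal to $\Delta$.

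\subsection{$\Delta_\rp\subset\Delta$}

If $\xi\in\agot_+\setminus\Delta$, the pair given by Theorem \ref{th:construction} satisfies
$$
\langle\xi,\gamma\rangle-\langle\Phi(\Ccal),\gamma\rangle=-\|\gamma\|^2<0 .
$$

\subsection{$\Delta\subset\Delta_\rp\cap\Delta_\infrp$}

Let $(\gamma,\Ccal)$ be a pair of either kind. Then $Q\,\Ccal^-$ has an interior point in $\Zcal$. For a real Ressayre pair this is part of the definition. For an infinitesimal pair, the map $(X,y)\mapsto e^Xy$ on $\ngot^{\gamma>0}\times\Ccal^-$ is a local diffeomorphism at some point $(0,x)$.

Let $\xi\in\Delta$. By Proposition \ref{prop:dense}, there are $y\in\Ccal^-$ and $q_j\in Q$ with $\Phi(q_jy)\to\xi$. Passing to the limit in Lemma \ref{lem:key}, we get $\langle\xi,\gamma\rangle\geq\langle\Phi(\Ccal),\gamma\rangle$.

We now know that $\Delta=\Delta_\rp$. In particular, {\em $\Delta$ is convex}.

\subsection{$\Delta^\reg_\rp\cup\Delta^\reg_\infrp\subset\Delta$}\label{sec:regular}

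Fix $\xi\in\agot_+\setminus\Delta$. We construct a regular pair of each kind whose inequality fails at $\xi$. Let $\Pi$ be the affine span of $\Delta$, let $d$ be its dimension, and let $\Pi^\perp\subset\agot$ be the orthogonal complement of its direction.

\subsubsection{A generic segment}

Consider the spaces $E_z$, $z\in\Zcal$, of Lemma \ref{lem:countable} (for $\mu=\Phi$), together with the affine spans of the sets $E_z\cup\{\xi\}$. They form a countable family. So we can choose $\eta$ in the relative interior of $\Delta$, outside all members of this family that have dimension less than $d$.

Let $\xi'$ be the last point of $\Delta$ on the segment from $\eta$ to $\xi$. Thus $\xi'=(1-s)\eta+s\xi$ with $0\leq s<1$. Fix $x\in\Zcal$ with $\Phi(x)=\xi'$, so that $\xi'\in E_x$.

Let $\Sigma'$ be the set of positive roots that vanish at $\xi'$. Such a root is non-negative at $\eta$ and at $\xi$, so it vanishes at $\eta$. It is non-negative on $\Delta$, and $\eta$ is a relative interior point, so it vanishes on all of $\Pi$. In particular $\Sigma'\subset\Pi^\perp$.

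We choose a vector $\gamma_0\neq0$ as follows.
\begin{itemize}
\item If $\xi\notin\Pi$, let $\gamma_0$ be the orthogonal projection of $\xi'-\xi$ on $\Pi^\perp$. Here $\eta=\xi'\in E_x$, so $\dim E_x\geq d$.
\item If $\xi\in\Pi$, then $\xi'$ is a relative boundary point of $\Delta$. Let $\gamma_0$ be an inward normal, parallel to $\Pi$, to a hyperplane of $\Pi$ that supports $\Delta$ at $\xi'$. Then $\langle\eta-\xi',\gamma_0\rangle>0$. Here $\eta$ lies in the affine span of $E_x\cup\{\xi\}$, so $\dim E_x\geq d-1$.
\end{itemize}
In both cases we have, for all $\zeta\in\Delta$ and $\alpha\in\Sigma'$,
\begin{equation}\label{eq:gamma0}
\langle\zeta-\xi',\gamma_0\rangle\geq0,\qquad\langle\xi-\xi',\gamma_0\rangle<0,\qquad\langle\alpha,\gamma_0\rangle\leq0 .
\end{equation}
In both cases the space $\bgot=\Pi^\perp+\R\gamma_0$ satisfies
\begin{equation}\label{eq:dimension}
\dim\agot_x\ \leq\ \dim\bgot\ \leq\ \dim\agot-d+1 .
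\end{equation}

\subsubsection{A rational normal vector}

Consider the following open subset of $\bgot$:
$$
\Gamma=\big\{\gamma\in\Pi^\perp+\R_{>0}\gamma_0:\ \langle\xi-\xi',\gamma\rangle<0,\ \text{ and }\langle\alpha,\gamma\rangle<0\text{ for all }\alpha\in\Sigma'\big\}.
$$
Let $h$ be the projection on $\Pi^\perp$ of an interior point of $\agot_+$. Since $\Sigma'\subset\Pi^\perp$, we have $\langle\alpha,h\rangle>0$ for $\alpha\in\Sigma'$. By (\ref{eq:gamma0}), $\gamma_0-\epsilon h\in\Gamma$ for small $\epsilon>0$. So $\Gamma$ is not empty.

Let $\gamma\in\Gamma$, and let $t>0$ be small. Then $\xi'-t\gamma$ belongs to $\agot_+$. Since $\langle\zeta-\xi',\gamma\rangle\geq0$ for all $\zeta\in\Delta$, this point is outside $\Delta$, and $\xi'$ is the point of $\Delta$ nearest to it. We apply Theorem \ref{th:construction} to $\xi'-t\gamma$. Its conclusions do not change when $t\gamma$ is replaced by $\gamma$. They give $\gamma\in\agot_x$, a real Ressayre pair $(\gamma,\Ccal)$ with $x\in\Ccal$, and an infinitesimal real Ressayre pair $(\gamma,\Ccal_x)$, where $\Ccal_x$ is the component of $\Ccal$ through $x$. The inequality of both pairs fails at $\xi$, because $\langle\xi,\gamma\rangle<\langle\xi',\gamma\rangle$.

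In particular $\Gamma\subset\agot_x$, so $\bgot\subset\agot_x$. By (\ref{eq:dimension}), $\bgot=\agot_x$. Rational vectors are dense in this space by Lemma \ref{lem:countable}. We can therefore choose $\gamma\in\Gamma$ rational.

\subsubsection{The dimension condition}

It remains to prove that $\dim\pgot_x\leq\dim_\pgot(\Zcal)+1$. Since $x\in\Ccal_x\subset\Ccal\subset\Zcal$, this will show that both pairs are regular. By (\ref{eq:gradient}), the rank of $\Phi:\Zcal\to\pgot$ at a point $z$ is $\dim\pgot-\dim\pgot_z$. Put $r=\dim K\xi'+d$. It is enough to show that the rank is at most $r$ everywhere, and at least $r-1$ at $x$.

Let $K_\Pi\subset K$ be the subgroup that fixes $\Pi$ pointwise. The same roots vanish on $\Pi$ and at $\xi'$, so $\dim K/K_\Pi=\dim K\xi'$. Hence $\Phi(\Zcal)=K\Delta$ lies in a smooth image of the $r$-dimensional manifold $K/K_\Pi\times\Pi$. Every linear image of $\Phi(\Zcal)$ in $\R^{r+1}$ thus has measure zero, so the rank is nowhere larger than $r$.

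The image of $d_x\Phi$ is $\pgot_x^\perp$. It contains $[\kgot,\xi']$, which is orthogonal to $\agot$. Its orthogonal projection to $\agot$ is the orthogonal complement of $\agot_x$ in $\agot$. By (\ref{eq:dimension}), the rank at $x$ is therefore at least
$$
\dim K\xi'+\dim\agot-\dim\agot_x\ \geq\ r-1 .
$$
This finishes the proof of Theorem \ref{th:main}. \hfill$\Box$

\section{Appendix}

We used the following textbook facts on a connected real reductive group; see \cite[Chapters VI and VII]{Kn} for the structure theory. Let $\gamma\in\agot$. The Lie algebra of $P_\gamma$ is $\ggot^{\gamma\leq0}$.
\begin{itemize}
\item[(L1)] $G=KQ=KP^0_\gamma$, and $P_\gamma=Z_K(\agot)P^0_\gamma$.
\item[(L2)] The map $k\gamma\mapsto kP_\gamma$ is a diffeomorphism $K\gamma\to G/P_\gamma$. The map $X\mapsto e^XP_\gamma$ is an open embedding $\ggot^{\gamma>0}\to G/P_\gamma$.
\item[(L3)] The map $(X,p)\mapsto e^Xp$ is a diffeomorphism $\ngot^{\gamma>0}\times(Q\cap P_\gamma)\to Q$.
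\item[(L4)] $\pgot=K\agot_+$, and $\|k\eta-\xi\|\geq\|\eta-\xi\|$ for all $k\in K$ and $\eta,\xi\in\agot_+$.
\end{itemize}

The last two lemmas are classical. The first is proved by the averaging argument of Cartan and Bochner.

\begin{lemma}\label{lem:chart}
In both settings of \S\ref{sec:generic}, each $x\in N$ has a real analytic chart $(N,x)\to(\T_xN,0)$, tangent to the identity, in which the vector fields of $\agot_x$ are linear.
\end{lemma}

\begin{proof}
Let $H$ be the stabilizer of $x$ in $T$. In the real setting it is $\sigma$-stable, and we adjoin $\tau$ to it. The compact group $H$ fixes $x$, and acts on $\hN$ by holomorphic or anti-holomorphic isometries. Take a holomorphic chart $\psi_0:(\hN,x)\to(\T_x\hN,0)$ tangent to the identity. On a small ball around $x$, put
$$
\psi=\int_H(d_xh)^{-1}\circ\psi_0\circ h\ dh .
$$
This map is holomorphic, $H$-equivariant and tangent to the identity. In the chart $\psi$, the vector field of $i\beta$ is linear for every $\beta\in\agot_x$. So is the vector field of $\beta$, which is obtained from it by applying $-\J$. In the real setting $\psi$ intertwines $\tau$ and $d_x\tau$, so it restricts to a chart of $N$.
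\end{proof}

\begin{lemma}\label{lem:thin}
Let $N$ be a connected manifold of dimension $n$. Let $\Theta\subset N$ be a countable union of smooth images of manifolds of dimension at most $n-2$. Then $N\setminus\Theta$ is dense and connected.
\end{lemma}

\begin{proof}
A smooth image of a manifold of dimension less than $n$ has measure zero, so $N\setminus\Theta$ is dense. Let $a,b\notin\Theta$ lie in a coordinate ball $B$. The lines that join $a$ or $b$ to the points of $\Theta\cap B$ sweep out a set of measure zero, for the same reason. If $c\in B$ is outside this set, the path $[a,c]\cup[c,b]$ avoids $\Theta$. So $B\setminus\Theta$ is connected. We conclude by using chains of overlapping balls.
\end{proof}

\end{document}
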